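\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{On the Aharoni--Holzman conjecture for irredundant families of subcubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of subcubes of $\{0,1\}^n$ is called irredundant if none of its members is covered by the union of the others. The $k$-dimensional subcubes through a fixed vertex form an irredundant family of size $\binom nk$. Aharoni and Holzman conjectured that no irredundant family of $k$-dimensional subcubes is larger when $k>n/2$. A bound of Meshulam implies this for $k\geq 0.89n$ and $n$ large. We prove the conjecture for all $k\geq n/2+3\sqrt{n\ln n}$, as a consequence of a LYM-type inequality for subcubes of mixed dimensions. We also show that, in this range, the members of every maximum family have a common vertex. The proof resembles the weighted count of private subspaces that Shan and Zhou used for cover-free families of vector spaces.
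\end{abstract}

\section{Introduction}

Families in which no member is covered by $r$ others were introduced by Kautz and Singleton \cite{KS} and by Erd\H{o}s, Frankl and F\"uredi \cite{EFF1,EFF2}. They are called {\it cover-free}, and the standard way to bound them is to count {\it private} subsets, those lying in only one member. Shan and Zhou \cite{SZ} obtained a sharp bound for cover-free families of subspaces from a weighted form of this count. For later developments see \cite{FSYZ,HZ,HL}. This paper concerns subcubes, and it forbids covering by any number of other members.

A {\it $k$-subcube} of $\{0,1\}^n$ is a set obtained by prescribing the values of $n-k$ coordinates, and $k$ is its {\it dimension}. A family $\F$ of subcubes is {\it irredundant} if each $F\in\F$ contains a {\it private vertex}, that is, a vertex lying in no other member. Let $M(n,k)$ be the largest size of an irredundant family of $k$-subcubes. For a vertex $v$, let $\mathcal{S}(v,k)$ be the family of all $k$-subcubes containing $v$. This family is irredundant, so $M(n,k)\geq\binom nk$. The following conjecture dates from the early 1990s.

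\begin{conj}\label{AH}{\rm(Aharoni and Holzman, see \cite{E})}
If $k>n/2$, then $M(n,k)=\binom nk$.
\end{conj}

Aharoni and Holzman proved that $M(n,k)\leq\sum_{i=k}^n\binom ni$, and Meshulam improved this as follows.

\begin{thm}\label{Me}{\rm(\cite{M})}
For $0\leq k\leq n$,
\begin{equation*}
M(n,k)\leq\frac{2^n}{\sum_{i=0}^{k}\binom ni}\binom nk.
\end{equation*}
\end{thm}

Let $\gamma_0=0.8899\ldots$ be the number in $(1/2,1)$ with binary entropy $1/2$. If $k/n$ tends to a limit above $\gamma_0$, then this bound is eventually less than $\binom nk+1$, and Conjecture~\ref{AH} follows. To our knowledge, the conjecture was not known for any smaller limiting ratio. For ratios in $(1/2,\gamma_0)$, the bound is $(1+o(1))\binom nk$, but it exceeds $\binom nk$ by an exponentially large amount.

Ellis \cite{E} derived Theorem~\ref{Me} from the set-pair inequality of Bollob\'as \cite{B}. He also proved the conjectured bound for families in which every member contains one of two fixed antipodal vertices. The same problem occurs in coding theory, since $M(n,n-w)$ is the largest size of a binary code of length $n$ in which each codeword can be told from all the others by some $w$ coordinates. These {\it witness codes} were studied by Cohen, Randriam and Z\'emor \cite{CRZ}, and Makriyannis and Meyer \cite{MM} treated some small parameters by semidefinite programming.

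We prove Conjecture~\ref{AH} for every fixed ratio $k/n>1/2$ and large $n$, and indeed for all but $O(\sqrt{n\ln n})$ values of $k$. The dimensions of the members need not be equal.

\begin{thm}\label{main}
Let $n\geq2$ and $k$ be integers with $n/2+3\sqrt{n\ln n}\leq k\leq n$. Let $\F$ be an irredundant family of subcubes of $\{0,1\}^n$, each of dimension at least $k$.
\begin{itemize}
\item[\rm(i)] We have
\begin{equation*}
\sum_{F\in\F}\binom{n}{\dim F}^{-1}\leq1,
\end{equation*}
with equality exactly when $\F=\mathcal{S}(v,d)$ for some vertex $v$ and some $d$ with $k\leq d\leq n$.
\item[\rm(ii)] We have
\begin{equation*}
|\F|\leq\binom nk,
\end{equation*}
with equality exactly when $\F=\mathcal{S}(v,k)$ for some vertex $v$. In particular, $M(n,k)=\binom nk$.
\end{itemize}
\end{thm}

This falls short of the full conjecture, since the range $n/2<k<n/2+3\sqrt{n\ln n}$ is not settled here. We first check that the families named in the theorem attain the bounds.

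\begin{pro}\label{star}
The family $\mathcal{S}(v,d)$ is irredundant and has $\binom nd$ members.
\end{pro}

\begin{proof}
A member $F$ is determined by its $d$ unprescribed coordinates. Let $x$ be the vertex that differs from $v$ in exactly these coordinates. Every subcube containing both $v$ and $x$ contains $F$, so $x$ is a private vertex of $F$.
\end{proof}

\begin{rmk}\label{red}
Since $\binom nd<\binom nk$ for $d>k>n/2$, part (ii) of Theorem~\ref{main} follows from part (i). If the whole cube belongs to $\F$, then it is the only member and $\F=\mathcal{S}(v,n)$. By Proposition~\ref{star}, it therefore suffices to prove the inequality in (i), and the necessity of the condition for equality, for families of proper subcubes.
\end{rmk}

\section{Preliminaries}

This section collects two standard tools, a description of random chains of subcubes, and the numerical estimates that we need. Write $[n]=\{1,\ldots,n\}$.

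\begin{thm}\label{Ho}{\rm(Hoeffding \cite{H})}
Let $X$ be the number of heads in $s$ tosses of a fair coin. For $r\geq0$, the probability that $X\leq s/2-r$ is at most $e^{-2r^2/s}$.
\end{thm}

Two $w$-subsets of $[n]$ are {\it neighbours} if they share $w-1$ elements. This relation defines the Johnson graph $J(n,w)$.

\begin{lem}\label{Jo}
Let $1\leq w<n$ and let $\mathcal{C}\subseteq\binom{[n]}{w}$ with $|\mathcal{C}|\leq\frac34\binom nw$. Then at least $|\mathcal{C}|/n$ members of $\mathcal{C}$ have a neighbour outside $\mathcal{C}$.
\end{lem}

\begin{proof}
The graph $J(n,w)$ is regular of degree $w(n-w)\leq n^2/4$, and its second largest eigenvalue is $w(n-w)-n$ \cite[Section 9.1]{BCN}. Evaluating the Laplacian form at the indicator vector of $\mathcal{C}$ shows that at least
\begin{equation*}
n|\mathcal{C}|\left(1-\frac{|\mathcal{C}|}{\binom nw}\right)\geq\frac{n|\mathcal{C}|}{4}
\end{equation*}
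edges leave $\mathcal{C}$. Dividing by the degree gives the claim.
\end{proof}

A {\it literal} is a pair $(i,\epsilon)\in[n]\times\{0,1\}$. It lies on coordinate $i$, and it is called a {\it zero} or a {\it one} according to $\epsilon$. A {\it pattern} is a set of literals on distinct coordinates, and these coordinates form its {\it support}. We identify vertices with patterns of size $n$. A subcube is then the set of vertices containing a given pattern. Let $z(P)$ be the number of zeros in a pattern $P$. We write $P+a$ and $P-a$ for the result of adding and removing a literal $a$.

A {\it step} is a pair of patterns $(Q,P)$ with $Q\subset P$ and $|P|=|Q|+1$. A word $y\in\{0,1\}^n$ and a permutation $\pi$ of $[n]$ determine a {\it chain}
\begin{equation*}
C(y,\pi)=(P_0,P_1,\ldots,P_n),\qquad P_t=\{(\pi(1),y_1),\ldots,(\pi(t),y_t)\}.
\end{equation*}
We say that this chain {\it uses} the steps $(P_{t-1},P_t)$. For $1\leq t\leq n$, put
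\begin{equation*}
p_t=\frac{(t-1)!\,(n-t)!}{2^t\,n!}=\frac{1}{t\,2^t\binom nt}.
\end{equation*}

\begin{lem}\label{ch}
Let $\pi$ be a uniformly random permutation, independent of $y$.
\begin{itemize}
\item[\rm(i)] If $y$ is fixed, then $P_t$ is uniformly distributed on the patterns of size $t$ with as many zeros as $y_1,\ldots,y_t$.
\item[\rm(ii)] If $y$ is uniformly random, then $C(y,\pi)$ uses a given step $(Q,P)$ with probability $p_{|P|}$.
\item[\rm(iii)] Suppose that the letters of $y$ are chosen by a fair coin until $k$ zeros have appeared, and that all later letters are ones. If $z(Q)<k$, then $C(y,\pi)$ uses the step $(Q,P)$ with probability $p_{|P|}$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) holds by symmetry. For the other parts let $t=|P|$. For the chain to use $(Q,P)$, the first $t-1$ values of $\pi$ must form the support of $Q$, and $\pi(t)$ must be the remaining coordinate of $P$. This has probability $(t-1)!(n-t)!/n!$. Given such a $\pi$, the letters $y_1,\ldots,y_t$ must take prescribed values. In (ii) this has probability $2^{-t}$. The same is true in (iii), because the first $t-1$ prescribed values include fewer than $k$ zeros.
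\end{proof}

Let $f_w(t)=\binom{t-1}{w-1}2^{-t}$ be the probability that the $w$-th head of a fair coin occurs at toss $t$. For $1\leq w\leq t\leq n$ we have
\begin{equation}\label{id1}
\binom nw\binom{n-w}{t-w}=\binom nt\binom tw,
\end{equation}
and consequently
\begin{equation}\label{id2}
w\binom{n-w}{t-w}p_t=\binom nw^{-1}f_w(t).
\end{equation}

From now on $n$ and $k$ satisfy the hypothesis of Theorem~\ref{main}. Put
\begin{equation*}
\delta=2k-n,\qquad h=\lfloor3\delta/4\rfloor .
\end{equation*}
Then $n^2\geq\delta^2\geq36n\ln n$. Since $n\geq2$, this forces $n\geq\delta>100$.

\begin{lem}\label{num}
Let $1\leq w\leq n-k$.
\begin{itemize}
\item[\rm(i)] We have $2w+h<n$ and $1-n^{-10}\leq\sum_{t=w}^{2w+h}f_w(t)\leq1$.
\item[\rm(ii)] If $k-1\leq s\leq2w+h$, then $\binom{s}{k-1}\leq n^{-8}\binom sw$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $2w+h\leq n-\delta+h<n$. The sum is the probability of at least $w$ heads in $2w+h$ tosses. By Theorem~\ref{Ho}, the complementary probability is at most
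\begin{equation*}
\exp\left(-\frac{(h+2)^2}{2n}\right)\leq\exp\left(-\frac{9\delta^2}{32n}\right)\leq n^{-10}.
\end{equation*}

(ii) Put $m=k-1-w$ and $\alpha=s-k+1$. Then $m\geq\delta-1$ and $w-\alpha\geq m-h\geq\delta/4-1$. Hence
\begin{equation*}
\frac{\binom{s}{k-1}}{\binom sw}=\prod_{j=1}^{m}\frac{\alpha+j}{w+j}=\prod_{j=1}^{m}\left(1-\frac{w-\alpha}{w+j}\right)\leq\exp\left(-\frac{(\delta-1)(\delta/4-1)}{n}\right).
\end{equation*}
As $\delta>100$, we have $(\delta-1)(\delta/4-1)\geq2\delta^2/9\geq8n\ln n$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The plan resembles that of Shan and Zhou \cite{SZ}, who built on \cite{EFF1}. In their setting, the private subspaces of a member do not carry quite enough weight to give the sharp bound. They make up the difference with further weight, some of it placed on nearby subspaces that no member can use. In our setting, counting private patterns along a random chain gives Theorem~\ref{Me}. This is in essence Ellis's proof \cite{E}, written in the manner of Lubell \cite{L}. We modify the chain so that one class of members, all sharing a vertex, is counted without loss. For the other members we recover the deficit from nearby steps that no member can use.

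Let $\F$ be an irredundant family of proper subcubes, each of dimension at least $k$. We use the following notation.
\begin{itemize}
\item For $F\in\F$, let $T_F$ be the pattern defining $F$, let $S_F$ be its support, and let $w_F=|T_F|$. Thus $1\leq w_F\leq n-k$.
\item Fix a private vertex $x_F$ of each $F$. The {\it centre} $v_F$ is the vertex that agrees with $x_F$ on $S_F$ and differs from it everywhere else. Note that $v_F\in F$, so $v_F$ and $S_F$ determine $F$.
\item A pattern $P$ is {\it private to $F$} if $T_F\subseteq P\subseteq x_F$. It is {\it free} if it contains no $T_F$. It is {\it spoiled} if it is neither free nor private to any member.
\item Put $\mu(F)=\binom{n}{w_F}^{-1}=\binom{n}{\dim F}^{-1}$, and $\mu(\mathcal{G})=\sum_{F\in\mathcal{G}}\mu(F)$ for $\mathcal{G}\subseteq\F$.
\item Let $\F_v=\{F\in\F:v_F=v\}$. After complementing some coordinates, we may assume that $\mu(\F_v)$ is largest for $v=\mathbf{1}=(1,\ldots,1)$. Put
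\begin{equation*}
\A=\F_{\mathbf{1}},\qquad\B=\F\setminus\A,\qquad\lambda=1-\mu(\A).
\end{equation*}
\end{itemize}

Irredundance enters the proof only through the next lemma.

\begin{lem}\label{cr}
Let $F\in\F$.
\begin{itemize}
\item[\rm(i)] A subset of $x_F$ that does not contain $T_F$ is free.
\item[\rm(ii)] A pattern containing $T_F$ is not private to any other member. If it also contains a literal outside $x_F$, then it is spoiled.
\end{itemize}
\end{lem}

\begin{proof}
Both parts follow from the fact that, for $F,G\in\F$, the inclusion $T_F\subseteq x_G$ holds only when $F=G$.
\end{proof}

Call a step $(Q,P)$ an {\it exit} if $Q$ is free and $P$ is not. The empty pattern is free, and so is every subset of a free pattern. Hence a chain uses at most one exit. An exit $(Q,P)$ {\it belongs to $F$} if $P$ is private to $F$, and it is {\it wasted} if $P$ is spoiled. By Lemma~\ref{cr}, an exit belongs to at most one member, and a chain containing a pattern private to $F$ uses an exit belonging to $F$.

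The exits belonging to $F$ are the steps $(P-a,P)$ with $P$ private to $F$ and $a\in T_F$. With $w=w_F$, there are $w\binom{n-w}{t-w}$ of them with $|P|=t$. By \eqref{id2}, this number times $p_t$ equals $\mu(F)f_w(t)$.

\subsection{The proof of inequality}

Call $F\in\F$ {\it exposed} if some neighbour of $S_F$ is not of the form $S_G$ with $G\in\F$ and $v_G=v_F$. For each exposed $F$, fix $i_F\in S_F$ and $j_F\notin S_F$ such that $(S_F\setminus\{i_F\})\cup\{j_F\}$ is such a neighbour. We show that wasted exits lie close to the private patterns of an exposed member.

\begin{lem}\label{ex}
Let $F$ be exposed, and let $P$ be a pattern private to $F$ whose support does not contain $j_F$. Then there is a wasted exit $(Q',P')$ such that $P'$ is obtained from $P$ either by adding one literal, or by replacing one literal with a literal on a coordinate outside the support of $P$.
\end{lem}

\begin{proof}
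Let $a$ and $b$ be the literals of $v_F$ on $i_F$ and $j_F$. Then $a\in T_F$ and $b\notin x_F$. Put $Q=P-a$. We use Lemma~\ref{cr} throughout. It shows first that $Q$ is free and $P+b$ is spoiled.

If $Q+b$ is free, take the exit $(Q+b,P+b)$. If $Q+b$ is spoiled, take the exit $(Q,Q+b)$. So assume that $Q+b$ is private to some $G\in\F$. Then $G\neq F$, because $b\notin x_F$, and $b\in T_G$, because $Q$ is free. Also $a\notin x_G$, since otherwise $T_F\subseteq Q+a\subseteq x_G$.

Case 1: Some $u\in Q$ lies in $T_G\setminus T_F$. Then $Q-u+b$ is a subset of $x_G$ not containing $T_G$, so it is free. The pattern $P-u+b$ contains $T_F$ and $b$, so it is spoiled. Take the exit $(Q-u+b,P-u+b)$.

Case 2: Some $u\in Q$ lies in $T_F\setminus T_G$. Then $P-u$ is free. The pattern $P-u+b$ contains $T_G$ and $a$, so it is spoiled. Take the exit $(P-u,P-u+b)$.

Case 3: $T_F\cap Q=T_G\cap Q$. Then $T_G=T_F-a+b$, so $v_G\neq v_F$ by the choice of $i_F$ and $j_F$. The two centres agree on $S_G$, because $T_G\subseteq v_F$. They agree on $i_F$, because $i_F\notin S_G$ and $a\notin x_G$. They agree on the rest of the support of $P$, because these coordinates lie outside $S_F\cup S_G$ and $Q\subseteq x_F\cap x_G$.

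Hence the centres differ on a coordinate outside the support of $P+b$. This coordinate lies outside $S_F\cup S_G$, so $x_G$ has a literal $c\notin x_F$ on it. Now $Q+c$ is a subset of $x_G$ missing $b\in T_G$, so it is free, while $P+c$ is spoiled. Take the exit $(Q+c,P+c)$.
\end{proof}

\begin{lem}\label{many}
Let $\mathcal{E}$ be the set of exposed members of $\B$. Then $\mu(\mathcal{E})\geq\mu(\B)/n$.
\end{lem}

\begin{proof}
The random chain of Lemma~\ref{ch}(ii) uses at most one exit. Together with Lemma~\ref{num}(i), this gives
\begin{equation*}
1\geq\sum_{F\in\F}\mu(F)\sum_{t=w_F}^{n}f_{w_F}(t)\geq(1-n^{-10})\mu(\F).
\end{equation*}
Thus $\mu(\F)\leq3/2$. By the choice of $\A$, every $v\neq\mathbf{1}$ satisfies $\mu(\F_v)\leq3/4$. For each such $v$ and each $w$, Lemma~\ref{Jo} therefore applies to $\{S_F:F\in\F_v,\ w_F=w\}$. It shows that a proportion of at least $1/n$ of the corresponding members are exposed. These members all have the same value of $\mu$, so summing over $v$ and $w$ completes the proof.
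\end{proof}

We next bound the room that $\A$ leaves for the other members.

\begin{lem}\label{room}
\begin{itemize}
\item[\rm(i)] Let $y$ be a fixed word with at most $k$ zeros, and let $\pi$ be uniformly random. Then $C(y,\pi)$ uses an exit belonging to a member of $\A$ with probability at least $1-\lambda$.
\item[\rm(ii)] Let $k-1\leq s\leq n$. At most $\lambda\binom ns\binom{s}{k-1}$ patterns of size $s$ with exactly $k-1$ zeros are private to members of $\B$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $F\in\A$. The vertex $x_F$ has ones on $S_F$ and zeros elsewhere. The word $y$ has at least $n-k\geq w_F$ ones. With probability $\mu(F)$, the permutation $\pi$ maps the positions of the first $w_F$ of them onto $S_F$. In that event the pattern reached at the $w_F$-th one is private to $F$, so the chain uses an exit belonging to $F$. These events are disjoint for different $F$, and their probabilities add up to $\mu(\A)$.

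(ii) Apply (i) to the word consisting of $k-1$ zeros followed by ones. If $P_s$ is private to a member of $\B$, then the exit of the chain belongs to that member. This therefore has probability at most $\lambda$. Now use Lemma~\ref{ch}(i).
\end{proof}

Part (i) requires words with at most $k$ zeros, so private patterns with many zeros will be lost. Part (ii) shows that this loss is small compared with $\lambda$. For $F\in\B$ and $w_F\leq t\leq2w_F+h$, consider the proportion of patterns with at least $k-1$ zeros among the patterns of size $t$ private to $F$. Let $\rho_F$ be the largest of these proportions.

\begin{lem}\label{rho}
We have
\begin{equation*}
\sum_{F\in\B}\mu(F)\rho_F\leq n^{-7}\lambda .
\end{equation*}
\end{lem}

\begin{proof}
Fix $F\in\B$ and write $w=w_F$. Let $N_F(s)$ be the number of patterns of size $s$ with exactly $k-1$ zeros that are private to $F$. Add the literals of $x_F\setminus T_F$ to $T_F$ in a uniformly random order. This gives patterns $R_w\subset\cdots\subset R_n$, where $R_t$ is uniformly distributed on the $\binom{n-w}{t-w}$ patterns of size $t$ private to $F$.

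We have $z(R_w)\leq w\leq k-1$. So if $z(R_t)\geq k-1$, then $z(R_s)=k-1$ for some $s\leq t$. By the union bound,
\begin{equation*}
\rho_F\leq\sum_{s=k-1}^{2w+h}\frac{N_F(s)}{\binom{n-w}{s-w}},
\end{equation*}
where the sum may be empty. By \eqref{id1} and Lemma~\ref{num}(ii),
\begin{equation*}
\mu(F)\rho_F\leq\sum_{s=k-1}^{2w+h}\frac{N_F(s)}{\binom ns\binom sw}\leq n^{-8}\sum_{s=k-1}^{n}\frac{N_F(s)}{\binom ns\binom{s}{k-1}}.
\end{equation*}
Sum over $F\in\B$. No pattern is private to two members, so by Lemma~\ref{room}(ii) each of the at most $n$ values of $s$ contributes at most $n^{-8}\lambda$.
\end{proof}

We now define a weight function on steps by
\begin{equation*}
\omega(Q,P)=
\begin{cases}
p_{|P|},&\text{if $z(Q)<k$},\\
0,&\text{otherwise}.
\end{cases}
\end{equation*}
Let $W_1$ be the total weight of the exits belonging to members of $\B$, and let $W_2$ be the total weight of the wasted exits.

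\begin{lem}\label{we}
The weights satisfy
\begin{itemize}
\item[\rm(i)] $W_1+W_2\leq\lambda$,
\item[\rm(ii)] $W_1\geq(1-n^{-10})\mu(\B)-n^{-7}\lambda$,
\item[\rm(iii)] $W_2\geq3n^{-5}\mu(\B)-n^{-9}\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Consider the random chain of Lemma~\ref{ch}(iii). The weight of any step is at most the probability that this chain uses it. The word $y$ always has at most $k$ zeros. By Lemma~\ref{room}(i), the chain therefore uses an exit belonging to a member of $\A$ with probability at least $1-\lambda$. Since it uses at most one exit, all the other exits have total weight at most $\lambda$.

(ii) Let $F\in\B$ and $w=w_F$. Count only those exits $(P-a,P)$ belonging to $F$ for which $|P|\leq2w+h$ and $z(P)\leq k-2$. By \eqref{id2} and Lemma~\ref{num}(i), their total weight is at least
\begin{equation*}
\mu(F)(1-\rho_F)\sum_{t=w}^{2w+h}f_w(t)\geq\mu(F)(1-n^{-10}-\rho_F).
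\end{equation*}
Sum over $F\in\B$ and apply Lemma~\ref{rho}.

(iii) Let $F\in\mathcal{E}$ and $w=w_F$. Let $\mathcal{P}_F$ be the set of patterns $P$ private to $F$ such that $|P|\leq2w+h$, $z(P)\leq k-2$, and the support of $P$ avoids $j_F$. For $w\leq t\leq2w+h<n$, the proportion of patterns avoiding $j_F$ among those of size $t$ private to $F$ is $\frac{n-t}{n-w}\geq\frac1{n-w}$. By \eqref{id2}, Lemma~\ref{num}(i) and $w(n-w)\leq n^2/4$,
\begin{equation*}
\sum_{P\in\mathcal{P}_F}p_{|P|}\geq\frac{\mu(F)}{w}\left(\frac{1}{n-w}-\rho_F\right)\sum_{t=w}^{2w+h}f_w(t)\geq\mu(F)\left(\frac{3}{n^2}-\rho_F\right).
\end{equation*}
The sets $\mathcal{P}_F$ are pairwise disjoint. If $\mathcal{P}$ is their union, then Lemmas~\ref{many} and~\ref{rho} give
\begin{equation}\label{sumP}
\sum_{P\in\mathcal{P}}p_{|P|}\geq3n^{-3}\mu(\B)-n^{-7}\lambda .
\end{equation}

Assign to each $P\in\mathcal{P}$ one wasted exit $(Q',P')$ given by Lemma~\ref{ex}. Then
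\begin{equation*}
z(Q')\leq z(P')\leq z(P)+1<k,
\end{equation*}
so this exit has weight $p_t$, where $t=|P'|$.

Fix an exit $(Q',P')$ that is assigned to at least one pattern. Those patterns have size $t-1$ or $t$. At most $t$ of them have size $t-1$, and there are none if $t=1$, since private patterns are nonempty. For $t\geq2$ we have
\begin{equation*}
t\,p_{t-1}=\frac{2t(n-t+1)}{t-1}\,p_t\leq4n\,p_t.
\end{equation*}
At most $2t(n-t)\leq n^2/2$ of them have size $t$, because such a pattern is recovered from $P'$ by deleting one literal and adding one outside the support of $P'$. So the sum of $p_{|P|}$ over all patterns $P$ to which $(Q',P')$ is assigned is at most
\begin{equation*}
(n^2/2+4n)\,p_t\leq n^2\,\omega(Q',P').
\end{equation*}
Hence the left side of \eqref{sumP} is at most $n^2W_2$, which proves (iii).
\end{proof}

\begin{proof}[\textbf{Proof of the inequality in Theorem~\ref{main}(i)}]
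By Lemma~\ref{we}, we have $\lambda\geq0$ and
\begin{equation*}
(1+2n^{-7})\lambda\geq(1+3n^{-5}-n^{-10})\mu(\B)\geq(1+2n^{-5})\mu(\B).
\end{equation*}
Since $(1+n^{-5})(1+2n^{-7})\leq1+2n^{-5}$, it follows that $\lambda\geq(1+n^{-5})\mu(\B)$. Therefore
\begin{equation}\label{stab}
\mu(\F)=1-\lambda+\mu(\B)\leq1-n^{-5}\mu(\B).
\end{equation}
In particular, $\mu(\F)\leq1$.
\end{proof}

\subsection{The case of equality}

Assume now that $\mu(\F)=1$.

\begin{lem}\label{eq}
Every member of $\F$ has centre $\mathbf{1}$, and no member is exposed.
\end{lem}

\begin{proof}
By \eqref{stab} we have $\B=\emptyset$, so $\lambda=0$. Lemma~\ref{we}(i) then gives $W_2=0$. Suppose that some $F$ is exposed, and apply Lemma~\ref{ex} with $P=T_F$. This pattern has no zeros, so the resulting wasted exit $(Q',P')$ satisfies $z(Q')\leq1<k$. Its weight is positive, which contradicts $W_2=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
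By Remark~\ref{red} and the inequality proved above, it remains to identify $\F$ when $\mu(\F)=1$. Choose a member of $\F$, let $d$ be its dimension, and put $w=n-d$. By Lemma~\ref{eq}, the nonempty family $\{S_F:F\in\F,\ w_F=w\}$ contains all neighbours of each of its members. Since $J(n,w)$ is connected, this family is $\binom{[n]}{w}$. All centres equal $\mathbf{1}$, so $\mathcal{S}(\mathbf{1},d)\subseteq\F$. These members already contribute $1$ to $\mu(\F)$, and hence $\F=\mathcal{S}(\mathbf{1},d)$.
\end{proof}

\section{Concluding remarks}

We have proved Conjecture~\ref{AH} for $k\geq n/2+3\sqrt{n\ln n}$ and found all extremal families in that range. Equivalently, for $w\leq n/2-3\sqrt{n\ln n}$, the largest binary code of length $n$ with witnesses of size $w$ has $\binom nw$ words. For the same $w$, a formula in conjunctive normal form on $n$ variables, with at most $w$ literals in each clause and no clause implied by the others, has at most $\binom nw$ clauses.

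Inequality \eqref{stab} also gives stability. In the range of Theorem~\ref{main}, if an irredundant family of $k$-subcubes has $\binom nk-r$ members, then all but at most $n^5r$ of them share a vertex. The factor $n^5$ cannot be replaced by a constant. To see this, choose a vertex in each of two opposite facets of the cube, and take all $k$-subcubes of each facet through its chosen vertex. This family is irredundant and has $2\binom{n-1}{k}=(1-\delta/n)\binom nk$ members, but no vertex lies in more than half of them.

The conjecture for $n/2<k<n/2+3\sqrt{n\ln n}$ is left open. Our argument needs the errors in Lemma~\ref{num} to be smaller than a fixed negative power of $n$. More careful estimates would therefore lower the constant $3$, but they would not close this gap. A natural next question is whether $M(n,k)=(1+o(1))\binom nk$ holds uniformly for $k>n/2$.

\end{document}
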